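\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\dgi}{\mathcal{D}g(k)^{idem}}
\newcommand{\dgf}{\mathcal{D}g(k)^{ft}}
\newcommand{\SHnc}{\mathcal{SH}_{nc}(k)}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lnis}{l_{Nis}}
\newcommand{\laone}{l_{\mathbb{A}^1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Pone}{\mathbb{P}^1}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}

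\begin{document}

\title{$K$-Theory and Noncommutative Motives\\ without the Bass Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Robalo proved that the non-connective $K$-theory of dg-categories is the noncommutative Nisnevich localization of connective $K$-theory, and that its $\mathbb{A}^1$-localization is the unit of his category $\SHnc$ of noncommutative motives. We give short proofs of both theorems, over any commutative ring $k$.

The first is deduced from a vanishing statement in which $K$-theory plays no role: the Nisnevich localization annihilates every presheaf of spectra that is bounded above. No delooping is constructed, and neither the projective bundle theorem nor the Bass exact sequences are used. The second then follows from a standard argument with the $S$-construction, and it holds already before $\mathbb{A}^1$-localization.
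\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Notations}

We work with $(\infty,1)$-categories as in \cite{htt,ha}, over an arbitrary commutative ring $k$. Mapping spaces are written $\Map$ and mapping spectra $\map$. We write $\Sp$ for spectra in a fixed universe, whose choice is immaterial here.

We denote by $\dgi$ the $(\infty,1)$-category of small $k$-linear dg-categories up to Morita equivalence, each one identified with its dg-category of perfect modules. It is presentable, pointed and closed symmetric monoidal. For a scheme $Y$ we write $L_{pe}(Y)$ for its perfect complexes. The unit is $\one=L_{pe}(k)$, and $\Map(\one,T)$ is the space of objects of $T$. The compact objects of $\dgi$ are the dg-categories of finite type of \cite{tv}. They span a subcategory $\dgf$ which contains $0$ and $\one$ and is closed under $\otimes$, and each of them is generated by one object. An \emph{exact sequence} is a cofiber sequence $T'\to T\to T''$ in $\dgi$ whose first map is fully faithful. It is then also a fiber sequence.

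\subsection{Previous Work}
\label{previous}

We recall the framework in which the theorems are stated. It was set up by Robalo in \cite{nc1}, and published together with the sequel \cite{nc2} as \cite{bridge}.

\begin{enumerate}[1)]
\item A \emph{Nisnevich square} is a pullback square in $\dgi$
\begin{equation}
\label{square}
\vcenter{\xymatrix{T_{\mathcal X}\ar[r]\ar[d]&T_{\mathcal U}\ar[d]\\ T_{\mathcal V}\ar[r]&T_{\mathcal W}}}
\end{equation}
with vertices of finite type, such that the horizontal maps are the quotient maps of exact sequences, their kernels are each generated by one object, and the induced map between the kernels is an equivalence. We use three foundational facts from \cite[Section 3]{bridge}.

\begin{itemize}
\item[(N1)] The tensor product of a Nisnevich square with a dg-category of finite type is a Nisnevich square.
\item[(N2)] An exact sequence $T'\to T\to T''$ with all three terms of finite type gives a Nisnevich square, with rows $T'\to 0$ and $T\to T''$. This is immediate from the definition.
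\item[(N3)] $L_{pe}$ takes the covering of $\Pone$ by two affine lines meeting in $\Gm$ to a Nisnevich square \cite[Prop.~3.21]{bridge}. Both kernels consist of the perfect complexes supported at the origin.
\end{itemize}

\item Put $\PP=Fun(\dgf,\Sp)$ and call its objects \emph{presheaves}; a smooth noncommutative space is an object of the opposite of $\dgf$. A presheaf $H$ is \emph{Nisnevich local} if $H(0)\simeq0$ and $H$ takes Nisnevich squares to pullback squares. These presheaves form a stable reflexive subcategory $\PP_{Nis}$. Those which moreover invert all the maps $T\to T\otimes L_{pe}(\mathbb{A}^1)$ form $\SHnc$.\footnote{This is the description by presheaves of spectra in \cite[Section 1.2]{nc2}. It agrees with the definition adopted in the erratum \cite{erratum}.} We have colimit-preserving localization functors
\begin{equation}
\label{localizations}
\PP\xrightarrow{\ \lnis\ }\PP_{Nis}\xrightarrow{\ \laone\ }\SHnc .
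\end{equation}
They are symmetric monoidal for the Day convolution on $\PP$, whose unit is $\Sigma^\infty_+\Map(\one,-)$.

A \emph{Nisnevich equivalence} is a map inverted by $\lnis$, or equivalently by $\map(-,H)$ for every Nisnevich local $H$. Such maps are stable under composition, shifts and colimits.

\item Connective and non-connective $K$-theory give presheaves $K^c$ and $K^S$ and a map $K^c\to K^S$, recalled in Section \ref{prelim}. The two main results of \cite{nc2}, Theorems 1.9 and 1.12 there, say that $K^S\simeq\lnis K^c$ and that $\laone K^S$ is the unit of $\SHnc$.

For the first, Robalo proves the projective bundle theorem and the Bass exact sequences for Nisnevich local presheaves, and develops a parallel theory of descent for connective spectra. He then adapts the Bass construction $F\mapsto F^B$ of \cite[Section 6]{tt}. He shows that it is a localization and that, when $F$ has connective descent, $F^B$ is Nisnevich local with connective cover $F$. For the second, he passes to presheaves of spaces and uses Blanc's $\mathbb{A}^1$-equivalence \cite{blanc} between the $S$-construction and its split variant. This second proof relied on a lemma in which Hoyois found an error, and it is repaired in \cite{erratum}.
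\end{enumerate}

\subsection{Present Work}

We reprove both results, using none of the intermediate statements of \cite{nc2}.

\begin{theorem}[Robalo]
\label{thm1}
The presheaf $K^S$ is Nisnevich local, and $K^c\to K^S$ induces an equivalence $\lnis K^c\simeq K^S$.
\end{theorem}

Since $K^S$ is already given, there is no need to build a second model for $\lnis K^c$. It is enough to see that $\lnis$ kills the cofiber of $K^c\to K^S$, and all we use about this cofiber is that it lives in negative degrees. The argument has two steps.

\begin{enumerate}[Step 1)]
\item \emph{Every presheaf $F$ has a natural map $\beta_F:F\to\Omega F(-\otimes L_{pe}(\Gm))$, which has a left inverse if $F$ is Nisnevich local.} The map comes from the coordinate of $\Gm$. The left inverse is the Mayer--Vietoris boundary for $\Pone$ followed by global sections.

\item \emph{If $F$ is concentrated in one degree, then $\beta_F=0$}, because the target lies one degree lower. By naturality, every map from $F$ to a Nisnevich local presheaf is then zero. Every presheaf that is bounded above is built from such $F$ by extensions and colimits.
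\end{enumerate}

The second theorem comes out in a slightly stronger form than in \cite{nc2}.

\begin{theorem}
\label{thm2}
The canonical map $\Sigma^\infty_+\Map(\one,-)\to K^S$ exhibits $K^S$ as the unit of $\PP_{Nis}$. In particular, $\laone K^S$ is the unit of $\SHnc$.
\end{theorem}

Here the point is that the structure maps of Waldhausen's spectrum become Nisnevich equivalences after applying $\Sigma^\infty$, and that this can be checked in each simplicial degree. The affine line does not enter.

As in \cite{nc2}, we obtain the formula for mapping spectra predicted by Kontsevich, now with or without $\mathbb{A}^1$-invariance.

\begin{cor}
Let $\mathcal X$ and $\mathcal Y$ be smooth noncommutative spaces, with $T_{\mathcal Y}$ smooth and proper. Denoting their images by the same letters, we have
\[
\map_{\PP_{Nis}}(\mathcal X,\mathcal Y)\simeq K^S(T_{\mathcal X}\otimes T_{\mathcal Y}^\vee),\qquad
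\map_{\SHnc}(\mathcal X,\mathcal Y)\simeq(\laone K^S)(T_{\mathcal X}\otimes T_{\mathcal Y}^\vee).
\]
\end{cor}

\begin{proof}
A smooth and proper dg-category is dualizable, and monoidal functors preserve duals. Each left-hand side is therefore the spectrum of maps from $\mathcal X\otimes\mathcal Y^\vee$ to the unit. Apply Theorem \ref{thm2} and Yoneda's lemma.
\end{proof}

\begin{remark}
The applications to schemes in \cite{nc2}, including the comparison with Weibel's $KH$, are deduced there from these two theorems, and those deductions are unchanged. Robalo's method also deloops an arbitrary presheaf with connective descent \cite[Prop.~3.8]{nc2}. We neither use nor reprove that auxiliary result.
\end{remark}

\subsection{Credits}

The theorems and their setting are Robalo's. Step 1 is a version of the splitting in the fundamental theorem of Bass \cite{bass} and Thomason--Trobaugh \cite[Section 6]{tt}. Such splittings also appear in \cite{nc2}, and Annala and Iwasa \cite{ai} make one the definition of their fundamental motivic spectra. Our contribution is to define the map on all presheaves and to combine it with the $t$-structure as in Step 2, so that the rest of the Bass construction can be dropped. We have not found this argument in the literature. Appendix \ref{appendix} discusses the closest later work, that of Cisinski--Khan \cite{ck} and Nielsen--Winges \cite{nw}.

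We claim no originality for the method of Section \ref{proof2}. That an additive invariant turns the $S$-construction into a suspension goes back to Waldhausen \cite[Section 1.5]{wald} and McCarthy \cite{mccarthy}, and it underlies the universal properties of $K$-theory in \cite{tabuada,bgt,barwick}. We have not compared that section with the details of the repair in \cite{erratum}, and the two may overlap.

\section{$K$-theory Preliminaries}
\label{prelim}

\subsection{Connective $K$-theory of dg-categories}

About connective $K$-theory we need only its definition, which we write in corepresentable form.

\begin{construction}
\label{An}
For a finite poset $I$, let $I_k\in\dgi$ be its $k$-linearization. Then $(I\times J)_k\simeq I_k\otimes J_k$, and $\Map(I_k,T)$ is the space of $I$-diagrams in $T$ by the main theorem of \cite{toen}. Let $Ar[n]$ be the poset of pairs $(i,j)$ with $0\leq i\leq j\leq n$. Let $A_n$ be the quotient of $Ar[n]_k$ by the objects $(i,i)$ and by the total cofibers of the squares with vertices $(i,j),(i,l),(j,j),(j,l)$, for $i\leq j\leq l$. Then $A_\bullet$ is a cosimplicial object of $\dgi$, and the internal hom $\underline{Hom}(A_\bullet,T)$ is Waldhausen's $S_\bullet T$.

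An object of $S_nT$ is determined, up to a contractible choice, by its first row, which is arbitrary \cite[Section 1.2.2]{ha}. Hence
\[
A_n\simeq\{1<\dots<n\}_k
\]
is freely generated by a string of morphisms $e_1\to\dots\to e_n$, where $e_j=(0,j)$. In particular $A_n$ is of finite type, $A_0=0$ and $A_1=\one$. The $n$ surjections $[n]\to[1]$ induce the maps
\begin{equation}
\label{qi}
q_i:A_n\to\one\quad(1\leq i\leq n),\qquad
q_i(e_j)=\begin{cases}0&j<i,\\ k&j\geq i,\end{cases}
\end{equation}
with identity maps between the copies of $k$.
\end{construction}

\begin{construction}
\label{Kc}
Point all mapping spaces of $\dgi$ by the zero map. The realization of the $r$-fold $S$-construction is the pointed space
\[
X_r(T)=\colim_{(n_1,\dots,n_r)\in(\Delta^{op})^r}\Map(A_{n_1}\otimes\dots\otimes A_{n_r},T),
\qquad X_0(T)=\Map(\one,T).
\]
If $Y_\bullet$ is a simplicial pointed space with $Y_0\simeq\ast$, its $1$-skeleton is $(\Delta^1/\partial\Delta^1)\wedge Y_1$. The map from the $1$-skeleton to $Y_\bullet$ is given in degree $n$ by the $n$ degeneracies $\bigvee_{i=1}^nY_1\to Y_n$, and it realizes to a map $S^1\wedge Y_1\to|Y_\bullet|$. Applying this in the last simplicial direction gives
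\[
\sigma_r:S^1\wedge X_r\to X_{r+1}.
\]
Thus $\sigma_r$ is a colimit, over $(n_1,\dots,n_r,n)\in(\Delta^{op})^{r+1}$, of the maps
\begin{equation}
\label{levelwise}
\bigvee_{i=1}^n\Map(B,-)\longrightarrow\Map(B\otimes A_n,-),\qquad B=A_{n_1}\otimes\dots\otimes A_{n_r},
\end{equation}
whose $i$-th component is composition with $B\otimes q_i$. By definition \cite[Section 1.3]{wald}, connective $K$-theory is the spectrum with spaces $X_r$ and structure maps $\sigma_r$:
\begin{equation}
\label{Kcolim}
K^c=\colim_r\ \Sigma^{-r}\Sigma^\infty X_r .
\end{equation}
For the agreement of this homotopy coherent $S$-construction with the strict one on perfect cofibrant modules, see \cite[Section 7]{bgt}.
\end{construction}

\subsection{Non-connective $K$-theory}

We use the two basic properties of Schlichting's non-connective $K$-theory \cite[Section 12]{schlichting}, in its version for dg-categories \cite{ct}. They are also the starting point of \cite{nc2}. The functor $K^S:\dgi\to\Sp$ comes with a natural map $K^c\to K^S$, and:

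\begin{itemize}
\item[(K1)] this map identifies $K^c$ with the connective cover $\tau_{\geq0}K^S$;
\item[(K2)] $K^S(0)\simeq0$, and $K^S$ takes exact sequences to fiber sequences.
\end{itemize}

\begin{lemma}
\label{KSlocal}
The presheaf $K^S$ is Nisnevich local.
\end{lemma}

\begin{proof}
Apply $K^S$ to a Nisnevich square (\ref{square}). By (K2), the map between the horizontal fibers is $K^S$ of the map between the kernels, which is an equivalence. So the square of spectra is a pullback.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm1}: the Nisnevich localization kills presheaves that are bounded above}
\label{proof1}

For $F\in\PP$ and $E\in\dgf$, put $F_E=F(-\otimes E)$. This is a functor of the pair $(F,E)$, and $F_{\one}=F$. For a scheme $Y$ we abbreviate $F_{L_{pe}(Y)}$ to $F_Y$. Functoriality gives a map of spaces
\begin{equation}
\label{action}
\Map(\one,E)\longrightarrow\Map_{Fun(\PP,\PP)}\big(Id,(-)_E\big),
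\end{equation}
natural in $E$. Thus an object $x$ of $E$ gives a map $[x]:F\to F_E$, an isomorphism $x\simeq y$ gives a homotopy from $[x]$ to $[y]$, and both are natural in $F$.

\begin{construction}
\label{beta}
Let $U$ and $V$ be the standard charts of $\Pone$, so that $U\cap V=\Gm$. Choose trivializations
\[
a:\OO|_U\xrightarrow{\sim}\OO(-1)|_U,\qquad b:\OO|_V\xrightarrow{\sim}\OO(-1)|_V .
\]
On the overlap, $b^{-1}a$ is an automorphism of $\OO_{\Gm}$; for the usual choices it is multiplication by the coordinate or by its inverse. Its image under (\ref{action}) is a loop based at $[\OO_{\Gm}]$. Since $Fun(\PP,\PP)$ is stable, we may subtract the base point and obtain a loop based at zero, that is, a natural transformation
\[
\beta_F:F\longrightarrow\Omega F_{\Gm}\qquad(F\in\PP).
\]
\end{construction}

\begin{lemma}
\label{split}
If $H$ is Nisnevich local, then $\beta_H$ has a left inverse.
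\end{lemma}

\begin{proof}
By (N3) and (N1), the square
\[
\xymatrix{H_{\Pone}\ar[r]\ar[d]&H_U\ar[d]\\ H_V\ar[r]&H_{\Gm}}
\]
is a pullback in $\PP$. It gives a fiber sequence
\[
\Omega H_{\Gm}\xrightarrow{\ \partial\ }H_{\Pone}\longrightarrow H_U\oplus H_V .
\]
Explicitly, suppose that $z:H\to H_{\Pone}$ is a map, and that we are given homotopies from $0$ to its restrictions to $U$ and to $V$. Over $\Gm$, the first homotopy followed by the inverse of the second is a loop at $0$. This loop is a map $\lambda:H\to\Omega H_{\Gm}$, and $\partial\circ\lambda\simeq z$.

Take $z=[\OO(-1)]-[\OO]$, with the homotopies obtained from $a$ and $b$ by subtracting $[\OO]$. By the naturality of (\ref{action}) in $E$, the resulting loop is $\beta_H$. Hence
\[
\partial\circ\beta_H\simeq[\OO(-1)]-[\OO].
\]

The global sections functor $R\Gamma:L_{pe}(\Pone)\to\one$ is a morphism of $\dgf$. It induces $\gamma:H_{\Pone}\to H$, and $\gamma\circ[x]\simeq[R\Gamma(x)]$ for every $x$. Now $R\Gamma(\OO)\simeq k$, and $[k]$ is the identity of $H$. Also $R\Gamma(\OO(-1))\simeq0$, and $[0]$ is the zero map because it factors through $H(-\otimes 0)\simeq0$. Therefore $-\gamma\circ\partial\circ\beta_H\simeq id_H$.
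\end{proof}

\begin{prop}
\label{vanishing}
Let $F\in\PP$, and suppose there is an integer $N$ such that $\pi_iF(T)=0$ for all $i>N$ and all $T\in\dgf$. Then $\lnis F\simeq0$.
\end{prop}

\begin{proof}
Give $\PP$ the objectwise $t$-structure. Suppose first that $F$ is concentrated in a single degree $n$. Then $F\in\PP_{\geq n}$ and $\Omega F_{\Gm}\in\PP_{\leq n-1}$, so $\beta_F\simeq0$. Let $f:F\to H=\lnis F$ be the localization map. The naturality square
\[
\xymatrix{F\ar[r]^-{\beta_F}\ar[d]_f&\Omega F_{\Gm}\ar[d]\\ H\ar[r]^-{\beta_H}&\Omega H_{\Gm}}
\]
gives $\beta_H\circ f\simeq0$, so $f\simeq0$ by Lemma \ref{split}. Since $\lnis(f)$ is an equivalence, it follows that $\lnis F\simeq0$.

In general, each $\tau_{\geq-m}F$ is a finite extension of presheaves concentrated in a single degree, so it is killed by the exact functor $\lnis$. Finally $F\simeq\colim_m\tau_{\geq-m}F$, as one checks on homotopy groups, and $\lnis$ preserves colimits.
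\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By (K1), the cofiber of $K^c\to K^S$ is $\tau_{\leq-1}K^S$, which $\lnis$ kills by Proposition \ref{vanishing}. So $K^c\to K^S$ is a Nisnevich equivalence. Its target is Nisnevich local by Lemma \ref{KSlocal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}: non-connective $K$-theory is the unit}
\label{proof2}

For $B\in\dgf$, put $h_B=\Sigma^\infty\Map(B,-)\in\PP$. There is a cofiber sequence
\[
\Sigma^\infty_+\Map(0,-)\longrightarrow\Sigma^\infty_+\Map(B,-)\longrightarrow h_B .
\]
A Nisnevich local $H$ has $H(0)\simeq0$. By Yoneda's lemma, the second map is therefore a Nisnevich equivalence, and
\begin{equation}
\label{yoneda}
\map(h_B,H)\simeq H(B)
\end{equation}
naturally in $B$.

\begin{lemma}
\label{additivity}
Let $H$ be Nisnevich local, $B\in\dgf$ and $n\geq0$. The maps (\ref{qi}) induce an equivalence
\[
(q_1,\dots,q_n):H(B\otimes A_n)\longrightarrow H(B)^n .
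\]
\end{lemma}

\begin{proof}
We use induction on $n$, both sides being zero for $n=0$. For $n\geq1$, the objects $e_1,\dots,e_{n-1}$ generate a full subcategory $A_{n-1}\subseteq A_n$, which is killed by $q_n$. The quotient is generated by $e_n$. The complex of maps from $e_n$ to $e_j$ is zero for $j<n$, so the endomorphism complex of $e_n$ in the quotient is still $k$. Thus
\[
A_{n-1}\longrightarrow A_n\xrightarrow{\ q_n\ }\one
\]
is an exact sequence. By (N2) and (N1) we get a fiber sequence
\[
H(B\otimes A_{n-1})\longrightarrow H(B\otimes A_n)\xrightarrow{\ q_n\ }H(B).
\]
Regard $(q_1,\dots,q_n)$ as a map over the last factor $H(B)$. For $i<n$, the restriction of $q_i$ to $A_{n-1}$ is the map of the same name. So the induced map on fibers is $(q_1,\dots,q_{n-1})$, an equivalence by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Applying $\Sigma^\infty$ to (\ref{levelwise}) gives a map $\bigoplus_{i=1}^nh_B\to h_{B\otimes A_n}$, which is a Nisnevich equivalence by (\ref{yoneda}) and Lemma \ref{additivity}. Each $\Sigma^\infty\sigma_r$ is a colimit of such maps, hence is a Nisnevich equivalence. So all the transition maps in (\ref{Kcolim}) are Nisnevich equivalences, and so is $h_{\one}=\Sigma^\infty X_0\to K^c$. Together with Theorem \ref{thm1}, this shows that all three maps
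\[
\Sigma^\infty_+\Map(\one,-)\longrightarrow h_{\one}\longrightarrow K^c\longrightarrow K^S
\]
are Nisnevich equivalences. The source is the unit of $\PP$ and the target is Nisnevich local. Since the functors (\ref{localizations}) are monoidal, $K^S$ is the unit of $\PP_{Nis}$ and $\laone K^S$ is the unit of $\SHnc$.
\end{proof}

\appendix

\section{Appendix: On the Comparison with Localizing Invariants}
\label{appendix}

Nothing above depends on this section. A \emph{localizing invariant} is a functor $H:\dgi\to\Sp$ satisfying (K2). By the proof of Lemma \ref{KSlocal}, its restriction to $\dgf$ is Nisnevich local. Since $K^S$ preserves filtered colimits, it is left Kan extended from $\dgf$, and Theorem \ref{thm2} gives $\map(K^S,H)\simeq H(\one)$. This is the familiar universal property of non-connective $K$-theory; compare \cite{ct,bgt}.

For localizing invariants there are two later treatments of the passage from connective to non-connective theories. Cisinski and Khan \cite{ck}, inspired by Robalo's proof, extend the Bass construction to stable $(\infty,1)$-categories and show that every connective localizing invariant has a unique delooping. Nielsen and Winges \cite{nw} prove such a result for exact categories by tensoring with a Calkin category, an argument they describe as known to experts in the stable case.

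Neither result gives Theorem \ref{thm1} as it stands. That theorem is a universal property against all Nisnevich local presheaves, which are only required to respect squares of finite type, and the exact sequence defining the Calkin category is not of that kind. The proof in Section \ref{proof1} stays within $\dgf$: the only Nisnevich squares used in Proposition \ref{vanishing} are the standard covering of $\Pone$ and its tensor multiples.

\end{document}
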